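# Reverse data-processing theorems with three messages, and with Shannon information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known quantum reverse data-processing theorems characterize degradability through the min-entropy, using a number of messages that grows with the output dimension $d$. We show that three equiprobable messages suffice for every pair of finite-dimensional channels, and that the min-entropy may be replaced by the measured conditional Rényi entropy of any single order $\alpha\in(0,\infty]$. For the min-entropy, two messages do not suffice. For Shannon information with arbitrarily many messages, the smallest sufficient ancilla dimension is exactly $d+1$, and the theorem is stable in diamond norm. For classical channels, one qubit of side information closes the Körner–Marton gap between "less noisy" and "degradable".

## 1. Background and results

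All quantum systems are finite-dimensional, logarithms are natural, and identity maps on ancillas are suppressed. Let $\mathcal N:A\to B$ and $\mathcal N':A\to B'$ be channels, with $d=\dim B'\ge2$. We call $\mathcal N$ *degradable* to $\mathcal N'$ if $\mathcal N'=\Psi\circ\mathcal N$ for some channel $\Psi$.

An *ensemble* on a system $S$ is a finite family of positive operators $\rho_u$ of total trace one. A POVM $(P_y)$ produces the distribution $p(u,y)=\operatorname{Tr}\rho_uP_y$. Arimoto's conditional entropy is
$$H_\alpha(U|Y)=\frac{\alpha}{1-\alpha}\log\sum_y\Big(\sum_up(u,y)^\alpha\Big)^{1/\alpha},$$
with the usual limits at $\alpha=1,\infty$. Let $H^M_\alpha(U|S)$ be its infimum over POVMs. Then $H^M_\infty=-\log p_{\rm guess}$ is the min-entropy, and $I_{\rm acc}(U;S)=H(U)-H_1^M(U|S)$ is the accessible information.

If $\mathcal N$ is degradable to $\mathcal N'$, every measurement after $\mathcal N'$ can be performed after $\mathcal N$. Hence every ensemble on $C\otimes A$ satisfies
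$$H^M_\alpha(U|CB)\le H^M_\alpha(U|CB').\tag{DP$_\alpha$}$$
A reverse data-processing theorem is a converse of this statement.

### Previous results

**Min-entropy.** Buscemi's main theorem [1] gives the converse when (DP$_\infty$) holds for all ensembles with $\dim C=d$. It also gives an equivalent condition in terms of the fully quantum min-entropy. It builds on work of Shmaya and Chefles [2,3]; see also [4], and Jenčová's approximate version [5]. The teleportation argument behind the guessing criterion uses $d^2$ messages. The classical corollary in [1] uses $d$.

**Few messages.** Two messages suffice when $\mathcal N$ is invertible as a linear map [6,7,8]. Without invertibility, Chruściński, Rivas and Størmer [9] obtain from two messages a completely positive factor that need not preserve the trace. They identify the unbounded number of states as the price of the general criterion.

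**Shannon information.** Here the known general results are negative. Körner and Marton [10] showed that the converse fails for classical channels. The completely less noisy order [11], which compares Holevo information with arbitrary ancillas, does not imply degradability either (Zhu and Wang [12]). Nor does the complete measured $\chi^2$ order for pairs of states (Hirche [13]).

### New results

**Theorem 1 (three messages, any order).** Fix $\alpha\in(0,\infty]$.

1. $\mathcal N$ is degradable to $\mathcal N'$ if and only if (DP$_\alpha$) holds for all ensembles of **three equiprobable separable states** on $C\otimes A$ with $\dim C=8d^2$. For $\alpha=\infty$, dimension $3d^2+1$ suffices.
2. For $\alpha=\infty$, two messages do not suffice, even with arbitrary priors, states and ancillas.

In particular, any family of channels $(\Lambda_t)$, invertible or not, is CP-divisible exactly when the ancilla-assisted guessing probability of three equiprobable states never increases.

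**Theorem 2 (Shannon information, optimal ancilla).**

1. Let $\eta$ be the supremum of $I_{\rm acc}(U;CB')-I_{\rm acc}(U;CB)$ over ensembles on $C\otimes A$ with $\dim C=d+1$. Then
$$\min_\Psi\tfrac12\|\mathcal N'-\Psi\circ\mathcal N\|_\diamond\le1100\,d^{9/2}\sqrt\eta .$$
Thus (DP$_1$) for all ensembles with $\dim C=d+1$ is equivalent to degradability.
2. For every $d\ge2$, this equivalence fails with $\dim C=d$.

**Theorem 3 (one qubit).** Suppose the outputs of $\mathcal N'$ commute. Then degradability is equivalent to (DP$_1$) for all ensembles of $2d$ product states on $\mathbb C^2\otimes A$.

Theorem 3 gives an affirmative answer to the opening question of [1], on reversing $I(U;Y)\ge I(U;Z)$, once the receiver may also measure one qubit of side information about $U$.

I do not claim that the ancilla dimensions in Theorem 1 are optimal. Whether two messages can suffice for some finite $\alpha$ is left open.

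## 2. Conventions

Put $\tau=I_A/\dim A$. Shrinking $B$ if necessary, assume $\mathcal N(\tau)>0$. For an operator $P$ on $C\otimes B$, define
$$\mathsf m(P)=\operatorname{Tr}_B[P(I\otimes\mathcal N(\tau))]=\operatorname{Tr}_A[\mathcal N^\dagger(P)(I\otimes\tau)],$$
and define $\mathsf m'$ likewise from $\mathcal N'$. Since $\mathcal N(\tau)>0$, we have:

**(S)** If $P\ge0$, $L\ge0$ and $\operatorname{Tr}L\,\mathsf m(P)=0$, then $P$ is supported on $\ker L\otimes B$.

Write $\Omega=\sum_{a,b=1}^d|aa\rangle\langle bb|$. By Choi's theorem, $\Psi\mapsto J=\Psi^\dagger(\Omega)$ is a bijection between channels $B\to B'$ and operators $J\ge0$ on $\mathbb C^d\otimes B$ with $\operatorname{Tr}_{\mathbb C^d}J=I$. Moreover, $\mathcal N'=\Psi\circ\mathcal N$ if and only if $\mathcal N^\dagger(J)=\mathcal N'^\dagger(\Omega)$.

## 3. Proof of Theorem 1

Convex separation, as in [1–3], lets us transfer certain measurements from $B'$ to $B$. The new step is to encode a whole Choi operator, including its normalization, in a short cycle of positive block matrices that three messages can transfer.

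### 3.1 Transferring measurements

We write $z=x_1+ix_2$ for points of $\mathbb C$.

**Lemma 4.** Assume (DP$_\alpha$) for all ensembles of three equiprobable separable states with ancilla dimension $c$. Let $G\ge0$ act on a system $C$.

(a) Let $\alpha=\infty$ and $\dim C\le c-1$. If $P'_0,P'_1,P'_2\ge0$ on $C\otimes B'$ sum to $G\otimes I$, then there are $P_0,P_1,P_2\ge0$ on $C\otimes B$ that sum to $G\otimes I$ and satisfy $\mathcal N^\dagger(P_u)=\mathcal N'^\dagger(P'_u)$.

(b) Let $\alpha<\infty$ and $\dim C\le c$. If $(P'_z)_{z\in\mathbb C}$ is a finitely supported positive family on $C\otimes B'$ with sum $G\otimes I$, then there is such a family $(P_z)$ on $C\otimes B$ with
$$\sum_zx_j\mathcal N^\dagger(P_z)=\sum_zx_j\mathcal N'^\dagger(P'_z)\quad(j=1,2),\qquad\sum_z|z|^2\mathsf m(P_z)\le\sum_z|z|^2\mathsf m'(P'_z).$$

*Proof.* The hypothesis passes to smaller ancillas by embedding. Restricting to the support of $G$ and conjugating by $G^{-1/2}$, we may assume $G=I$. Recall that all states sufficiently close to a positive definite product state are separable.

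(a) For Hermitian $X_0,X_1,X_2$ on $C\otimes A$, let
$$h_{\mathcal N}(X)=\max_{\rm POVM}\sum_u\operatorname{Tr}X_u\mathcal N^\dagger(P_u).$$
We add one ancilla dimension to equalize the priors, as in [7]. Let $\rho_*$ be maximally mixed on $(C\oplus\mathbb C)\otimes A$. For small $t>0$, take the three states
$$\rho_*+t\big(X_u\oplus(-\operatorname{Tr}X_u)\tau\big).$$
Their guessing probability after $\mathcal N$ is $\frac13+\frac t3\big(h_{\mathcal N}(X)+\max_u(-\operatorname{Tr}X_u)\big)$. Hence $h_{\mathcal N}\ge h_{\mathcal N'}$. These are the support functions of the compact convex sets of triples $(\mathcal N^\dagger(P_u))_u$ and $(\mathcal N'^\dagger(P'_u))_u$. So the first set contains the second.

(b) Let $\sigma>0$ act on $C$, put $\rho=\sigma\otimes\tau$, and let $X=(X_1,X_2)$ be a pair of Hermitian operators on $C\otimes A$. For a POVM with nonzero elements, set
$$a_y=\operatorname{Tr}P_y\mathcal N(\rho),\qquad b_y=(\operatorname{Tr}P_y\mathcal N(X_j))_{j=1,2}.$$
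Define $F_{\mathcal N}(\sigma,X)=\sup_P\sum_y|b_y|^2/a_y$. Define $F_{\mathcal N'}$ in the same way, omitting outcomes with $a_y=0$.

Suppose first that $\operatorname{Tr}\sigma=1$ and $\operatorname{Tr}X_j=0$. Let $s_0,s_1,s_2\in\mathbb R^2$ be unit vectors at angles of $120^\circ$, and use the states $\rho+t\,s_u\cdot X$. Outcome $y$ has probability $a_y$ and posterior $\frac13(1+t\,s_u\cdot b_y/a_y)$. Since $\rho>0$, the ratios $|b_y|/a_y$ are uniformly bounded. Taylor expansion gives, uniformly over POVMs,
$$H_\alpha(U|Y)=\log3-\frac{\alpha t^2}{4}\sum_y\frac{|b_y|^2}{a_y}+O(t^3).$$
Therefore $F_{\mathcal N}\ge F_{\mathcal N'}$. This extends to all $\sigma>0$ and all $X$. Indeed, scaling $\sigma$ rescales both sides equally, and replacing $X$ by $X+\kappa\rho$ adds $2\kappa\cdot\operatorname{Tr}X+|\kappa|^2\operatorname{Tr}\rho$ to both.

Let $\mathcal K_{\mathcal N}$ be the convex set of triples $(T_1,T_2,S)$ such that
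$$T_j=\sum_zx_j\mathcal N^\dagger(P_z),\qquad S\ge\sum_z|z|^2\mathsf m(P_z)$$
for some finitely supported POVM $(P_z)$. Since $|b|^2/a=\max_x(2x\cdot b-|x|^2a)$,
$$F_{\mathcal N}(\sigma,X)=\sup_{\mathcal K_{\mathcal N}}\big(2\operatorname{Tr}X_1T_1+2\operatorname{Tr}X_2T_2-\operatorname{Tr}\sigma S\big).\tag{1}$$

The set $\mathcal K_{\mathcal N}$ is closed. By Carathéodory's theorem applied to the vectors $(1,x_1,x_2,|z|^2)\otimes P_z$, a fixed number of outcomes suffices. Along a convergent sequence of triples, $\sum_z|z|^2\operatorname{Tr}P_z$ is bounded, because $\mathcal N(\tau)>0$. Pass to a subsequence on which each POVM element converges and each label either converges or tends to infinity. For a label tending to infinity, $P_z\to0$ and $zP_z\to0$. Discarding those outcomes leaves a POVM representing the limit triple.

Suppose a point of $\mathcal K_{\mathcal N'}$ lay outside $\mathcal K_{\mathcal N}$. A functional of the form in (1) would then strictly separate it from $\mathcal K_{\mathcal N}$. Necessarily $\sigma\ge0$, since $S$ can be increased freely. Since $S\ge0$ on $\mathcal K_{\mathcal N}$, strict separation survives adding a small multiple of $I$ to $\sigma$. This contradicts $F_{\mathcal N}\ge F_{\mathcal N'}$. Hence $\mathcal K_{\mathcal N'}\subseteq\mathcal K_{\mathcal N}$, which proves (b). ∎

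### 3.2 Rings

Let $R=R_1\otimes R_2=\mathbb C^d\otimes\mathbb C^d$, with an orthonormal basis $(|j\rangle)$ of maximally entangled vectors. Let $V=\sum_jv_j|j\rangle\langle j|$ be a unitary with distinct eigenvalues.

Fix $k\in\{3,4\}$ and parameters $\lambda,\delta>0$. For $e\in\mathbb Z_k$, put
$$(V_e,\gamma_e)=\begin{cases}(V,\,1+\delta)&e=0,\\(I,\,\delta)&e\ne0.\end{cases}$$
A *ring* on a system $S$ is a family of operators on $(R\oplus R)\otimes S$ of the form
$$M_e=\begin{pmatrix}A_e&\lambda V_e\\\lambda V_e^\dagger&D_e\end{pmatrix}\ge0,\qquad A_e+D_{e-1}=(2\lambda+\gamma_e)I.$$
A ring $(M'_e)$ on $B'$ *lifts* if some ring $(M_e)$ on $B$, with the same parameters, satisfies $\mathcal N^\dagger(M_e)=\mathcal N'^\dagger(M'_e)$ for all $e$.

**Lemma 5.** If every ring of length $k$ on $B'$ lifts, then $\mathcal N$ is degradable to $\mathcal N'$.

*Proof.* Let $Q'=d\,I_{R_1}\otimes\Omega_{R_2B'}$. Each $|j\rangle$ is maximally entangled, so the diagonal blocks are $Q'_{jj}=I_{B'}$. Define a Hermitian operator $X'$ by $X'_{jj}=0$ and $X'_{jl}=Q'_{jl}/(1-v_j\bar v_l)$ for $j\ne l$. Then
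$$Q'=I+X'-VX'V^\dagger .$$

Given $\delta>0$, take $A'_e=(\lambda+\gamma_e)I+X'$ and $D'_e=\lambda I-X'$. The coefficient of $\lambda$ in $M'_e$ is positive semidefinite, with kernel $\{(\xi,-V_e^\dagger\xi)\}$. On this kernel, the remaining part of $M'_e$ is the quadratic form of
$$\gamma_eI+X'-V_eX'V_e^\dagger=\begin{cases}Q'+\delta I&e=0,\\\delta I&e\ne0,\end{cases}$$
which is positive definite. So $(M'_e)$ is a ring for large $\lambda$.

Lift this ring, and put
$$Q_e=\begin{pmatrix}I&-V_e\end{pmatrix}M_e\begin{pmatrix}I\\-V_e^\dagger\end{pmatrix}=A_e+V_eD_eV_e^\dagger-2\lambda I\ \ge0 .$$
Then $\mathcal N^\dagger(Q_0)=\mathcal N'^\dagger(Q')+\delta I$, and $\mathcal N^\dagger(Q_e)=\delta I$ for $e\neq0$. Conjugation by $V_e$ does not change $\operatorname{Tr}_R$, so the ring equations give
$$\sum_e\operatorname{Tr}_RQ_e=d^2(1+k\delta)I_B .$$

The $Q_e$ are therefore bounded as $\delta\to0$. For $e\ne0$ they tend to zero, because $\mathcal N(\tau)>0$. A limit point $Q\ge0$ of $Q_0$ satisfies $\operatorname{Tr}_RQ=d^2I$ and $\mathcal N^\dagger(Q)=\mathcal N'^\dagger(Q')$. Thus $J=d^{-2}\operatorname{Tr}_{R_1}Q\ge0$ satisfies $\operatorname{Tr}_{R_2}J=I$ and $\mathcal N^\dagger(J)=\mathcal N'^\dagger(\Omega)$. ∎

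Given a ring on $B'$, let $\widehat M'_e$ be the operator on $\mathbb C^k\otimes R\otimes B'$ obtained by placing $M'_e$ in block rows and columns $e,e+1$. Then $\sum_e\widehat M'_e=G_0\otimes I_{B'}$, where
$$(G_0)_{ee}=(2\lambda+\gamma_e)I,\qquad(G_0)_{e,e+1}=\lambda V_e.\tag{2}$$

### 3.3 Rings lift when $\alpha=\infty$

Take $k=3$ and apply Lemma 4(a) to $P'_e=\widehat M'_e$, with $\dim C=3d^2$. Since $\mathsf m(P_e)=\mathsf m'(P'_e)$, property (S) shows that $P_e$ is supported on blocks $e,e+1$. The equation $\sum_eP_e=G_0\otimes I$, together with (2), says that these $2\times2$ block matrices form a ring. It is the required lift.

### 3.4 Rings lift when $\alpha<\infty$

Take $k=4$ and $C=\mathbb C^2\otimes\mathbb C^4\otimes R$, of dimension $8d^2$. Let $\Gamma_e$ be the circle of radius $\sqrt5$ about $c_e=i^e(1+i)$. Consecutive circles meet in
$$Z_e=\Gamma_e\cap\Gamma_{e+1}=\{3i^{e+1},\,-i^{e+1}\}.$$
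This set lies on the imaginary axis for even $e$, and on the real axis for odd $e$.

Put $v(z)=(1,z)^T$. With $\zeta=z-c_e$, define
$$L_e(z)=K_e^\dagger\begin{pmatrix}5+|\zeta|^2&-2\bar\zeta\\-2\zeta&1+|\zeta|^2/5\end{pmatrix}K_e,\qquad K_e=\begin{pmatrix}1&0\\-c_e&1\end{pmatrix}.$$
The middle matrix has positive diagonal and determinant $(5-|\zeta|^2)^2/5$. So $L_e(z)\ge0$, with kernel $\mathbb Cv(z)$ if $z\in\Gamma_e$ and kernel zero otherwise. The operator
$$L(z)=\sum_eL_e(z)\otimes|e\rangle\langle e|\otimes I_R$$
is affine in $(x_1,x_2,|z|^2)$, and its $|z|^2$ coefficient is positive.

Give the points of $Z_e$ of modulus $3$ and $1$ the weights $\mu_z=\frac14$ and $\mu_z=\frac34$, respectively. Then $\sum_{z\in Z_e}\mu_zv(z)v(z)^\dagger=\operatorname{diag}(1,3)$. Hence the eight operators
$$P'_z=\mu_z\,v(z)v(z)^\dagger\otimes\widehat M'_e\qquad(z\in Z_e)$$
sum to $\operatorname{diag}(1,3)\otimes G_0\otimes I$. They also satisfy $L(z)P'_z=0$.

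The family $(P_z)$ supplied by Lemma 4(b) therefore obeys
$$\sum_z\operatorname{Tr}L(z)\mathsf m(P_z)\le\sum_z\operatorname{Tr}L(z)\mathsf m'(P'_z)=0 .$$
By (S), $P_z=v(z)v(z)^\dagger\otimes E_z$, where $E_z\ge0$ and the $(e,e+1)$ block of $E_z$ vanishes unless $z\in Z_e$.

Define $H_j=\frac13\sum_zx_j^2E_z\ge0$ for $j=1,2$. These operators have three properties.

* The lower right entry of the normalization, in the $\mathbb C^2$ factor, gives $H_1+H_2=G_0\otimes I$.
* The location of $Z_e$ gives $(H_1)_{e,e+1}=0$ for even $e$, and $(H_2)_{e,e+1}=0$ for odd $e$.
* The lower left entry of $\sum_zx_jP_z$ is $\sum_zx_jzE_z$. Its Hermitian real part is $3H_1$ when $j=1$, and its imaginary part is $3H_2$ when $j=2$. So the equalities in Lemma 4(b) give
$$\mathcal N^\dagger(H_1)=\mathcal N'^\dagger(\widehat M'_1+\widehat M'_3),\qquad\mathcal N^\dagger(H_2)=\mathcal N'^\dagger(\widehat M'_0+\widehat M'_2).$$

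Let $M_e$ be the compression to blocks $e,e+1$ of $H_2$ for even $e$, and of $H_1$ for odd $e$. By the first two properties and (2), $(M_e)$ is a ring. By the third, it lifts $(M'_e)$. Lemma 5 now proves part 1 of Theorem 1.

### 3.5 Two messages do not suffice for $\alpha=\infty$

Consider classical channels with input alphabet $\{1,2,3\}$. Let $\mathcal N$ erase its input with probability $\frac23$. Let $\mathcal N'$ have transition probabilities $w'(z|x)=\frac15$ for $z=x$ and $\frac25$ for the other two symbols. Every degradation $w$ of $\mathcal N$ satisfies $\sum_z\min_xw(z|x)\ge\frac23$. For $w'$ this sum is $\frac35$, so $\mathcal N$ is not degradable to $\mathcal N'$.

A binary measurement after $\mathcal N'$ is given by effects $0\le T_z\le I$ on $C$. Put $\omega=\frac13\sum_zT_z$. On input $x$, the resulting effect is $R_x=(6\omega-T_x)/5$.

Since $T_x\le I$ and $T_x\le3\omega$, monotonicity of the operator harmonic mean gives $T_x\le6\omega(I+3\omega)^{-1}$. The same argument applies to $I-T_x$. Thus
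$$a(\omega)\le R_x\le I-a(I-\omega),\qquad a(t)=\frac{18t^2}{5(1+3t)}.$$
On $[0,1]$ the function $a$ is nonnegative and convex, so $a(t)+a(1-t)\ge\frac{18}{25}>\frac23$. Therefore $E=\min\{\frac23,a(\omega)\}$, defined by functional calculus, satisfies $E\le R_x\le E+\frac13I$.

After $\mathcal N$, use the effect $\frac32E$ on an erasure and the effect $3(R_x-E)$ on output $x$. This reproduces $R_x$ exactly. Every binary measurement can thus be simulated, and (DP$_\infty$) holds for every binary ensemble. ∎

## 4. Proof of Theorem 2, part 1

We construct an ensemble with many optimal measurements, among them one for each channel $B\to B'$. A perturbation then selects the best channel. This exhibits the quantum min-entropy as a directional derivative of accessible information.

In this section $R=\mathbb C^d$. For a state $\rho_{RB}$, semidefinite duality gives [14]
$$q(\rho):=\max\{\operatorname{Tr}J\rho:J\ge0,\ \operatorname{Tr}_RJ=I\}=\min\{\operatorname{Tr}\sigma:\rho\le I\otimes\sigma\}.\tag{3}$$
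This number is $e^{-H_{\min}(R|B)}$.

For a nonnegative density $p$ relative to a probability measure $\pi$, write $|p|=\int p\,d\pi$ and $\Xi(p)=\int p\log(p/|p|)\,d\pi$. If $(p_y)$ is a joint density of total mass $T$, then
$$T\,I(U;Y)=\sum_y\Xi(p_y)-\Xi\Big(\sum_yp_y\Big).\tag{4}$$

We use a continuous message set. Mutual information is the supremum over finite partitions of the message set, so the bound defining $\eta$ also holds for such ensembles.

### 4.1 The ensemble

Let $C=\mathbb C|0\rangle\oplus R$, and let $\Pi$ be the projector onto $R$. Put
$$Z=\Pi-|0\rangle\langle0|,\qquad G=\Pi+(d-\tfrac1d)|0\rangle\langle0|.$$
The messages are the unit vectors $\psi\in R$ and two symbols $\pm$. For $\nu\in(0,1)$ chosen below, let $\pi$ consist of Haar measure with total weight $1-\nu$ and of atoms $\pi_+=2\nu/3$, $\pi_-=\nu/3$. Define
$$D_\psi=\tfrac12(|0\rangle\langle\psi|+|\psi\rangle\langle0|),\qquad D_+=-Z/4,\qquad D_-=Z/2 .$$
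Then $\int D_u\,d\pi=0$. For $\varepsilon>0$, associate with $\rho_{RB}$ the ensemble whose density is $\rho_u/T$, where
$$\rho_u=G^{1/2}(I-D_u)G^{1/2}\otimes\rho_B+\frac{\varepsilon\,\mathbf 1_{u=+}}{\pi_+}\rho_{RB},\qquad T=2d-\tfrac1d+\varepsilon.\tag{5}$$
This construction commutes with channels acting on the second system.

For a state $\omega$ on $C$, put $z=\operatorname{Tr}\omega Z$ and $\beta=2\|\Pi\omega|0\rangle\|$. Positivity of $\omega$ gives $\beta^2+z^2\le1$. Using $(1-t)\log(1-t)=-t+\sum_{k\ge2}t^k/(k(k-1))$, we find
$$f(\omega):=\Xi\big(u\mapsto1-\operatorname{Tr}\omega D_u\big)=(1-\nu)g(\beta)+\nu h(z),$$
where
$$g(\beta)=\sum_{k\ge2\text{ even}}\frac{(\beta/2)^k\,\mathbb E(\operatorname{Re}\psi_1)^k}{k(k-1)},\qquad h(z)=\sum_{k\ge2}\frac{\frac13\,2^{-k}+\frac23(-4)^{-k}}{k(k-1)}z^k .$$
All displayed coefficients are positive, and $h(z)=z^2/16+z^3/192+\cdots$. Since $\mathbb E(\operatorname{Re}\psi_1)^2=1/(2d)$,
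$$\frac1{16d}\le g(1)\le\frac1{8d}\le h(1)\le1 .$$

Choose $\nu$ so that $(1-\nu)g(1)=\nu h(1)=:f_0$. Then $\nu\le\frac12$ and $\frac1{32d}\le f_0\le\nu$. The series give $g(\beta)\le g(1)\beta^2$ and $h(z)\le h(1)z^2-z^2(1-z)/192$. Hence
$$f(\omega)\le f_0-\frac{f_0}{192}\Delta,\qquad\Delta:=(1-\beta^2-z^2)+z^2(1-z).\tag{6}$$
Also, $f(\omega)=f_0$ when $(z,\beta)$ is $(1,0)$ or $(0,1)$.

### 4.2 The derivative formula

**Proposition 6.** There is a number $c(d,\varepsilon)$ such that, for every system $B$ and every state $\rho_{RB}$, the ensemble (5) satisfies
$$0\le T\,I_{\rm acc}(U;CB)-c(d,\varepsilon)-\frac{\varepsilon\ell}{d}\,q(\rho)\le6400\,d^4\varepsilon^2,\qquad\ell=\log\tfrac54 .$$

*Proof.* We may assume $\rho_B>0$. Conjugation by $G^{1/2}$ identifies POVMs with positive families $(P_y)$ that sum to $G\otimes I$. For each nonzero $P_y$, define a state $\omega_y$ and numbers $m_y,e_y$ by
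$$m_y\omega_y=\operatorname{Tr}_B[P_y(I\otimes\rho_B)],\qquad e_y=\operatorname{Tr}P_y\rho_{RB}.$$
Then $\sum m_y=\operatorname{Tr}G\le2d$ and $\sum e_y=1$. The standard inequality $X\le d\,I\otimes\operatorname{Tr}_RX$ for $X\ge0$ gives $e_y\le dm_y$ and $q\le d$.

The joint density is
$$p_y(u)=m_y(1-\operatorname{Tr}\omega_yD_u)+\varepsilon e_y\mathbf 1_{u=+}/\pi_+ .$$
Regard $\Xi(p_y)$ as a function of $\varepsilon e_y$. Its derivative at zero is $\log(1+z_y/4)$, and its second derivative lies in $[0,2/(\nu m_y)]$. Therefore
$$0\le\sum_y\Xi(p_y)-\sum_y\big[m_yf(\omega_y)+\varepsilon e_y\log(1+z_y/4)\big]\le32d^2\varepsilon^2.\tag{7}$$
Set $c(d,\varepsilon)=f_0\operatorname{Tr}G-\Xi(u\mapsto\operatorname{Tr}\rho_u)$, which does not depend on $\rho_{RB}$. Let $J$ and $\sigma$ be optimal in (3).

*Lower bound.* Take $J/d$, supported on $R\otimes B$, together with the positive operators
$$(d+1)\,(|0\rangle+|w\rangle)(\langle0|+\langle w|)\otimes\big(I-\langle w|J|w\rangle\big)\,dw,$$
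where $w$ is a Haar-distributed unit vector in $R$. These sum to $G\otimes I$, because odd moments vanish and
$$\int\langle w|J|w\rangle\,dw=\frac Id,\qquad\int|w\rangle\langle w|\otimes\langle w|J|w\rangle\,dw=\frac{I+J}{d(d+1)}.$$
By Carathéodory's theorem, we may replace $dw$ by a finitely supported measure with the same moments up to degree four.

The element $J/d$ has $(z,\beta)=(1,0)$ and $e=q/d$. All the others have $(z,\beta)=(0,1)$. Now (4) and (7) give the lower bound.

*Upper bound.* First we bound $\kappa=\operatorname{Tr}\sigma\rho_B^{-1}\sigma$. Complementary slackness gives $(I\otimes\sigma)J=\rho J$, so $\sigma=\operatorname{Tr}_R(\rho J)$. By Cauchy–Schwarz and $J\le dI$,
$$\kappa=\operatorname{Tr}[(I\otimes\sigma\rho_B^{-1})\rho J]\le\sqrt\kappa\,\sqrt{\operatorname{Tr}\rho J^2}\le d\sqrt\kappa .$$
So $\kappa\le d^2$, and the numbers $n_y=\operatorname{Tr}P_y(I\otimes\sigma\rho_B^{-1}\sigma)$ sum to at most $2d^3$.

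Fix an outcome and drop the index $y$. For a projector $V$ and a contraction $K$ on $C$, Cauchy–Schwarz gives
$$|\operatorname{Tr}P(VK\otimes\sigma)|\le\sqrt{mn\operatorname{Tr}\omega V}.\tag{8}$$
Taking adjoints gives the same bound with $KV$ in place of $VK$. We claim that
$$e\log(1+z/4)-\ell\operatorname{Tr}P(Z\otimes\sigma)\le\sqrt{m\Delta\,(d^2m+n)}.\tag{9}$$

Suppose $z\ge\frac12$. Then $\langle0|\omega|0\rangle=(1-z)/2\le2\Delta$. Also $e\le\operatorname{Tr}P(\Pi\otimes\sigma)$. So the left side of (9) is at most $\ell\operatorname{Tr}P(|0\rangle\langle0|\otimes\sigma)$. By (8) this is at most $\ell\sqrt{2mn\Delta}$, and (9) follows from $\ell<\frac14$.

Suppose $z<\frac12$. Then $1-\beta^2\le2\Delta$, so both $z^2$ and $1-\beta$ are at most $2\Delta$. Choose a unit vector $w\in R$ with $\langle w|\omega|0\rangle=\beta/2$, and put
$$v=(|0\rangle+|w\rangle)/\sqrt2,\qquad V=I-|v\rangle\langle v|.$$
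Positivity of $\omega$ gives $\langle v|\omega|v\rangle\ge\beta$, so $\operatorname{Tr}\omega V\le2\Delta$. Since $\langle v|Z|v\rangle=0$, we have $Z=VZ+(I-V)ZV$. By (8), the left side of (9) is at most
$$\tfrac14dm|z|+2\ell\sqrt{2mn\Delta}\le\sqrt{2m\Delta}\,\big(\tfrac14d\sqrt m+\tfrac12\sqrt n\big).$$
Cauchy–Schwarz now proves (9) in this case too.

Completing the square gives
$$-\frac{f_0}{192}m\Delta+\varepsilon\sqrt{m\Delta(d^2m+n)}\le\frac{48\varepsilon^2}{f_0}(d^2m+n).$$
Combine this with (6), (7) and (9), and sum over $y$. Since $\operatorname{Tr}GZ=1/d$,
$$\sum_y\Xi(p_y)\le f_0\operatorname{Tr}G+\frac{\varepsilon\ell}{d}q+(6144d^4+32d^2)\varepsilon^2 .$$
Together with (4), this proves the upper bound. ∎

### 4.3 The diamond-norm bound

We use a minimax argument, as in [5]. Let $\delta_\diamond$ be the left side of the inequality in Theorem 2.

For a difference $\Lambda$ of channels $A\to B'$ with unnormalized Choi matrix $J_\Lambda$, we have [15]
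$$\tfrac12\|\Lambda\|_\diamond=\max\{\operatorname{Tr}WJ_\Lambda:\ 0\le W\le\xi\otimes I_{B'}\text{ for some state }\xi\}.$$
By the minimax theorem, a single feasible $W$ satisfies $\operatorname{Tr}WJ_{\mathcal N'-\Psi\mathcal N}\ge\delta_\diamond$ for every $\Psi$.

Let $X\ge0$ on $R\otimes A$ be $W^T$ with its factors swapped. Then $\operatorname{Tr}WJ_\Lambda=\operatorname{Tr}\Omega\Lambda(X)$ and $\operatorname{Tr}X\le d$. If $\delta_\diamond>0$, the state $\rho=X/\operatorname{Tr}X$ therefore satisfies
$$q(\mathcal N'(\rho))-q(\mathcal N(\rho))\ge\delta_\diamond/d .$$
Applying Proposition 6 to both outputs yields
$$\varepsilon\ell\,\delta_\diamond/d^2\le T\eta+6400d^4\varepsilon^2 .$$

If $\eta=0$, let $\varepsilon\to0$. If $0<\eta\le1$, take $\varepsilon=\sqrt\eta/(40d^{3/2})$. Then $T\le2d$, and
$$\delta_\diamond\le(240/\ell)\,d^{9/2}\sqrt\eta\le1100\,d^{9/2}\sqrt\eta .$$
If $\eta>1$, the bound follows from $\delta_\diamond\le1$. ∎

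## 5. Proof of Theorem 2, part 2

Let $A=B'=\mathbb C^d$. Put $t=1/256$, $\gamma=t/(512d)$ and $s=(1-\gamma)t$. Consider the channels
$$\mathcal N(X)=sX\oplus(1-s)\operatorname{Tr}X,\qquad\mathcal N'(X)=(1-t)\operatorname{Tr}(X)\frac Id+t\,\frac{d\operatorname{Tr}(X)I-X}{d^2-1}.$$

If $\mathcal N$ were degradable to $\mathcal N'$, the map $\mathcal N'-(1-s)\operatorname{Tr}(\cdot)\xi$ would be completely positive for some state $\xi$. Apply it to half of a maximally entangled state and take the overlap with that state. The result is $(s-t)/d^2<0$, a contradiction.

It remains to prove (DP$_1$) for every ensemble $(\rho_u)$ with $\dim C=d$. By continuity, assume all $\rho_u>0$. Put
$$p(u)=\operatorname{Tr}\rho_u,\qquad I_0=I_{\rm acc}(U;C),\qquad I_1=I_{\rm acc}(U;CA),\qquad\Delta=I_1-I_0\ge0 .$$
The accessible information after $\mathcal N$ is at least $I_0+s\Delta$. We show that no measurement after $\mathcal N'$ exceeds this value.

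**Setup.** It suffices to consider POVMs with rank-one elements. Because $\dim C=d$, each element has the form
$$P_y=d^2\sqrt{\omega_y}\,\Phi_y\sqrt{\omega_y},$$
where $\Phi_y$ is a maximally entangled projector and the operators $\omega_y=d^{-1}\operatorname{Tr}_{B'}P_y$ form a POVM on $C$. Then
$$\mathcal N'^\dagger(P_y)=(1-t)\,\omega_y\otimes I+tM_y,\qquad M_y=\frac{d^2}{d^2-1}\sqrt{\omega_y}\,(I-\Phi_y)\sqrt{\omega_y}.$$
Here $(M_y)$ is a POVM, and $M_y\le2\omega_y\otimes I$. Let $w$ and $m$ be the joint distributions produced by $(\omega_y\otimes I)$ and $(M_y)$. We must bound the mutual information $I(r)$ of $r=(1-t)w+tm$.

**Step 1: $I(r)\le32I_0+64t^2I_1$.** Let $\phi(x,y)=x\log(x/y)-x+y$. It satisfies
$$\frac{(x-y)^2}{2\max(x,y)}\le\phi(x,y)\le\frac{(x-y)^2}{y}.$$
Write a bar for the product of the marginals. Then $I(r)=\sum\phi(r,\bar r)$ and $\bar r=(1-t)\bar w+t\bar m$. Also $m\le2w$ and $\bar m\le2\bar w$.

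At points where $w\le4\bar w$,
$$\phi(r,\bar r)\le\frac{4(w-\bar w)^2+4t^2(m-\bar m)^2}{\bar w}\le32\phi(w,\bar w)+64t^2\phi(m,\bar m).$$
At the other points, $\bar r\le r\le\frac32w$ and $r/\bar r\le(w/\bar w)^2$. So there
$$\phi(r,\bar r)\le3w\log(w/\bar w)\le12\phi(w,\bar w).$$
Summing over all points proves Step 1.

**Step 2: dual operators** (compare Holevo's optimality criterion [16]). Put $W_y=\sum_u\rho_u\log\big(r(u|y)/p(u)\big)$. By Gibbs' inequality, $\sum_y\operatorname{Tr}E_yW_y\le I_1$ for every POVM $(E_y)$ on $CA$. For POVMs on $C$, the same sum is at most $I_0$.

By semidefinite duality, and after adding multiples of the identity, there are Hermitian $Y_1$ on $CA$ and $Y_0$ on $C$ with
$$\operatorname{Tr}Y_j=I_j,\qquad S_y:=Y_1-W_y\ge0,\qquad T_y:=Y_0-\operatorname{Tr}_AW_y\ge0 .$$
Since $\operatorname{Tr}W_y\le0$, we have $\operatorname{Tr}T_y\ge I_0$. Put $a_y=\operatorname{Tr}\omega_yT_y$ and $b_y=\operatorname{Tr}M_yS_y$, with sums $a$ and $b$. Then
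$$I(r)=I_0+t\Delta-(1-t)a-tb .$$
If $a+b\ge\gamma\Delta$, this is at most $I_0+s\Delta$, as required. So assume $a+b<\gamma\Delta$.

**Step 3: $I_0$ is small.** Let $\widetilde S_y=\sqrt{\omega_y}\,S_y\sqrt{\omega_y}$ and $s_y=\operatorname{Tr}\widetilde S_y$. The operator
$$K=\operatorname{Tr}_AY_1-Y_0=\operatorname{Tr}_AS_y-T_y$$
does not depend on $y$ and has trace $\Delta$. Hence $\sum s_y=\Delta+a\ge\Delta$.

With $\Phi_y^\perp=I-\Phi_y$, we have $\operatorname{Tr}\widetilde S_y\Phi_y^\perp\le b_y$. Therefore
$$(s_y-b_y)\Phi_y\le\Phi_y\widetilde S_y\Phi_y\le2\widetilde S_y+2\Phi_y^\perp\widetilde S_y\Phi_y^\perp .$$
Take $\operatorname{Tr}_A$ and use $\sqrt{\omega_y}\,T_y\sqrt{\omega_y}\le a_yI$. This gives
$$\sqrt{\omega_y}\,K\sqrt{\omega_y}\ge\theta_yI,\qquad\theta_y:=\frac{s_y}{2d}-2b_y-a_y .$$
Moreover $\sum_y\theta_y\ge\Delta/(2d)-2\gamma\Delta\ge\Delta/(4d)$.

Whenever $\theta_y>0$, the displayed inequality forces $K>0$. Then $K\le\Delta I$, and so $\omega_y\ge(\theta_y/\Delta)I$. Consequently
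$$a\ge\sum_{y:\,\theta_y>0}\frac{\theta_y}{\Delta}\operatorname{Tr}T_y\ge\frac{I_0}{4d}.$$
Thus $I_0\le4d\gamma\Delta$. Since $64t^2=t/4$, Step 1 gives
$$I(r)\le33I_0+\tfrac t4\Delta\le I_0+\tfrac t2\Delta\le I_0+s\Delta .\qquad∎$$

## 6. Proof of Theorem 3

We use a symmetric qubit source of the kind studied in [17]. It has several optimal measurement bases, and the channel output helps the receiver choose among them. This mechanism is related to the locking of classical correlations [18].

**The source.** For $u\in\mathbb Z_{2d}$, put $\theta_u=\pi u/d$ and $n_u=(\cos\theta_u,\sin\theta_u,0)$. Let $\psi_u$ and $\varphi_u$ be the qubit states with Bloch vectors $-\frac45n_u$ and $n_u$, respectively. Define
$$w(\theta)=1-\tfrac45\cos\theta=\tfrac45\big|1-\tfrac12e^{i\theta}\big|^2,\qquad h=w\log w .$$
Jensen's inequality gives $\hat h_0>0$ for the zeroth Fourier coefficient. Expanding the logarithm gives
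$$\hat h_{\pm k}=\frac45\,2^{-k}\Big(\frac1{k(k-1)}-\frac1{4k(k+1)}\Big)>0\qquad(k\ge2).$$

Define $\Xi$ as in Section 4, using the uniform measure on $\mathbb Z_{2d}$, and let $f(\omega)=\Xi(u\mapsto2\operatorname{Tr}\omega\psi_u)$. This is a strictly convex function of the equatorial part of the Bloch vector of $\omega$. Its maximizers are therefore pure equatorial states. At angle $\theta$ its value is $\sum_{k\in2d\mathbb Z}\hat h_ke^{ik\theta}$. So the maximizers are exactly the states $\varphi_v$.

**The perturbation.** Take Hermitian operators $X_u$ on $A$ with $X_{u+d}=X_u$. For small $\varepsilon>0$, use the ensemble proportional to $\psi_u\otimes(\tau+\varepsilon X_u)$.

By Davies' theorem [19], the accessible information on a $D$-dimensional system is attained with at most $D^2$ outcomes. We may therefore optimize over a compact set of POVMs with a fixed, sufficiently large number of outcomes.

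The unnormalized joint density is $p_y^0+\varepsilon p_y^1$, where $|p^1_y(u)|$ is at most a fixed constant times $p_y^0(u)$. Thus, uniformly over POVMs $P$,
$$\sum_y\Xi(p_y^0+\varepsilon p_y^1)=F_0(P)+\varepsilon F_1(P)+O(\varepsilon^2),\qquad F_1=\frac1{2d}\sum_{y,u}p_y^1(u)\log\frac{p_y^0(u)}{|p_y^0|}.$$
The ratios inside the logarithm lie in $[\frac15,\frac95]$, so $F_0$ and $F_1$ are continuous. By compactness, the maximum over $P$ is
$$\max F_0+\varepsilon\max_{P\in\arg\max F_0}F_1(P)+o(\varepsilon).$$

The function $F_0$ is a weighted average of $f$ over the normalized marginals $\mathsf m(P_y)$. So $\max F_0=\max f$, whatever the channel. By (S), its maximizers are exactly the POVMs of the form $P_y=\varphi_{v(y)}\otimes Q_y$. For these,
$$F_1=\sum_{j\in\mathbb Z_d}\operatorname{Tr}E_j\,\mathcal N(W_j),$$
where
$$E_j=\frac12\sum_{y:\,v(y)\equiv j\ (\mathrm{mod}\ d)}Q_y,\qquad W_j=\frac1{2d}\sum_uh(\theta_u-\theta_j)X_u .$$

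Tracing out the qubit shows that $(E_j)$ is a POVM on $B$. Conversely, every $d$-outcome POVM arises in this way: use the elements $\varphi_j\otimes E_j$ and $\varphi_{j+d}\otimes E_j$, and note that $\varphi_j+\varphi_{j+d}=I$.

The real circulant map $X\mapsto W$ on $d$-periodic families is invertible, because each eigenvalue is a sum of the positive numbers $\hat h_k$ with $k$ even. So every Hermitian $d$-tuple $(W_j)$ occurs.

**Conclusion.** The same calculation applies to $\mathcal N'$, restricted to its output support. By (4), inequality (DP$_1$) implies
$$\max_E\sum_j\operatorname{Tr}W_j\,\mathcal N^\dagger(E_j)\ge\max_{E'}\sum_j\operatorname{Tr}W_j\,\mathcal N'^\dagger(E'_j)\qquad\text{for all Hermitian }(W_j).$$
Let $(|j\rangle)$ be a basis that diagonalizes all outputs of $\mathcal N'$. Convex separation gives a POVM with $\mathcal N^\dagger(E_j)=\mathcal N'^\dagger(|j\rangle\langle j|)$ for all $j$. The channel $\Psi(Y)=\sum_j\operatorname{Tr}(E_jY)|j\rangle\langle j|$ then satisfies $\mathcal N'=\Psi\circ\mathcal N$. ∎

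For classical channels the $X_u$ may be taken diagonal. The tests then consist of an ordinary joint distribution $p(u,x)$ together with the qubit $\psi_u$. By [10], the qubit cannot be removed.
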